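\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}

\title{Branching Programs for Identities of Differential Operators\\ Have Stretched-Exponential Size}
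\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogdanov and Wee conjectured that every polynomial identity of $m\times m$ matrices needs algebraic branching programs (ABPs) of size $2^{\Omega(m)}$. Their conjecture implies a lower bound of $2^{\Omega(D)}$ for the identities of the elements of degree at most $D$ in the Weyl algebra. We know of no superpolynomial bound in the literature even for this second question.

In this paper, we prove a lower bound of $2^{\Omega(\sqrt D)}$ for it in characteristic zero. The least size of such an identity is therefore $\exp(D^{\Theta(1)})$. Equivalently, a nonzero noncommutative ABP of size $S$ stays nonzero on differential operators of degree $O(\log^2 S)$. A nonzero noncommutative circuit of size $s$, with no restriction on its degree, stays nonzero on operators of degree $O(s^2)$. The main step is to show that the Shpilka--Volkovich generator with seed length $O(\log w\log d)$ hits multilinear read-once oblivious ABPs of width $w$ and length $d$. The conjecture for matrices is not settled here.
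\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A noncommutative polynomial is tested for zero by evaluating it in a noncommutative algebra. Any finite-dimensional space of test elements satisfies nonzero polynomial identities, so the test can only work if these identities are hard to compute. The basic question is how their complexity grows with the test space.

For $m\times m$ matrices, every identity has degree at least $2m$ \cite{AL50}. Bogdanov and Wee \cite{BW05} used this to give a randomized black-box test for circuits of polynomial degree. A circuit of size $s$ can have degree exponential in $s$, and then the degree bound asks for matrices of exponential dimension. The following conjecture would bring the dimension down to $O(s)$.

\begin{conjecture}[{\cite[Section 6.2]{BW05}}]\label{conj:bw}
An algebraic branching program (ABP) computing a nonzero polynomial identity of $\Mat_m(\F)$ has size $2^{\Omega(m)}$.
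\end{conjecture}

We study the same question for differential operators. Let $\F$ have characteristic zero. The \emph{Weyl algebra} $A_1$ is the algebra of operators on $\F[x]$ generated by $x$ and $\partial=d/dx$. It is filtered by the spaces
\[
\B_D=\Span_\F\{x^i\partial^j : i+j\le D\}.
\]
We call $f\in\F\langle z_1,\ldots,z_n\rangle$ an \emph{identity of $\B_D$} if $f(T_1,\ldots,T_n)=0$ for all $T_1,\ldots,T_n\in\B_D$. The algebra $A_1$ as a whole has no nonzero identity, but each $\B_D$ has many. The link with matrices is elementary, and we prove it in Section~\ref{sec:weyl}.

\begin{fact}\label{fact:link}
Every identity of $\B_{3m-3}$ is an identity of $\Mat_m(\F)$.
\end{fact}

Thus the identities of the spaces $\B_D$ form a special case of Conjecture~\ref{conj:bw}, which predicts that they need ABPs of size $2^{\Omega(D)}$. This special case puts no syntactic restriction on the identity. It may have any degree and any number of variables and monomials. Applied to it, the degree bound gives only size $\Omega(D)$.

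\subsection{Our Results}

Our main result is that operators of polylogarithmic degree detect every small ABP. All logarithms are to base two.

\begin{theorem}\label{thm:main}
Let $\F$ have characteristic zero. Let $f\in\F\langle z_1,\ldots,z_n\rangle$ be a nonzero polynomial of degree at most $N$, where $N\ge1$, computed by an ABP of size $S$. Put
\[
k=\lceil\log(2S^2)\rceil\cdot\bigl(26\lceil\log N\rceil+5\bigr).
\]
Then there are polynomials $\xi_1,\ldots,\xi_n\in\Z[\lambda]$ of degree less than $k$ such that
\[
f\bigl(x\,\xi_1(x\partial),\ldots,x\,\xi_n(x\partial)\bigr)\neq0 .
\]
This holds with probability at least $1/2$ when their coefficients are chosen independently and uniformly from $\{1,\ldots,2N\}$. In particular, $f$ is not an identity of $\B_{2k-1}$.
\end{theorem}

The bound does not depend on the number of variables. It has the following consequences.

\begin{corollary}[size of identities]\label{cor:size}
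Every ABP computing a nonzero identity of $\B_D$ has size $2^{\Omega(\sqrt D)}$. If the identity has degree $D^{O(1)}$, the size is $2^{\Omega(D/\log D)}$. On the other hand, $\B_D$ has a nonzero identity with an ABP of size $2^{O(D^2)}$.
\end{corollary}

\begin{corollary}[circuits of any degree]\label{cor:circuit}
There is an absolute constant $c$ such that no nonzero polynomial computed by a noncommutative circuit of size $s$ is an identity of $\B_{cs^2}$.
\end{corollary}

These results fall short of Conjecture~\ref{conj:bw} in two ways. They cover only those matrix identities that are identities of some $\B_D$, and the exponent is $\sqrt D$ where the conjecture predicts $D$. Also, Corollary~\ref{cor:circuit} is not a polynomial-time identity test, because the value of the circuit can be an operator of exponential order.

The proof of Theorem~\ref{thm:main} goes through a commutative statement, Theorem~\ref{thm:generator}, which holds in every characteristic. The following special case of it concerns read-once oblivious ABPs (ROABPs).

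\begin{corollary}\label{cor:sv}
The generator of Shpilka and Volkovich \cite{SV15} with seed length $O(\log(2w)\log(2d))$ hits every nonzero $d$-variate multilinear ROABP of width $w$, in any variable order.
\end{corollary}

\subsection{Proof Idea}

The operator $x\,\xi(x\partial)$ sends $x^j$ to $\xi(j)x^{j+1}$. So when a product of such operators acts on $1$, each factor contributes a scalar that depends on its position. This turns a homogeneous part of $f$ into a commutative polynomial $F$ with one block of variables for each position, as in \cite{FS13}. Our difficulty is that the scalars must be values of polynomials of \emph{small degree} in the position. Since $F$ is homogeneous in each block, rational functions with a common denominator serve equally well. By partial fractions, these are sums of a few terms $\rho/(\sigma-j)$. As Hu, van Melkebeek and Morgan observed \cite{HMM24}, such sums are the Shpilka--Volkovich generator up to scaling.

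We therefore have an irreducible cone $C$ that contains all coordinate axes, and we must show that $F$ does not vanish on a sum of a few copies of $C$. We follow the rank concentration scheme of \cite{ASS13,FSS14}. For an interval of layers, consider the space $P$ spanned by the entries of the corresponding matrix product. We look for a point at which no nonzero element of $P$ vanishes to high order. Joining two intervals may double the order of vanishing, and a further shift has to bring it down again. In \cite{ASS13,FSS14} the shift gives distinct weights to the relevant monomials. Our shifts have to come from $C$, and we analyze them differently.

We attach to $P$ and a point the potential $\Phi=\sum_i 2^{e_i}$, where the $e_i$ are the orders of vanishing of a suitable basis. The main lemma says that \emph{one} more copy of $C$ reduces $\Phi$ by a constant factor, unless $\Phi$ is already polynomial in $\dim P$. To prove it, pick a variable $u$. If most of the potential comes from polynomials that involve $u$, a shift along the $u$-axis gives the reduction. Otherwise we split $P$ into the kernel and the image of $\partial/\partial u$ and treat the two parts recursively. Different parts may ask for different axes. This costs nothing: as $C$ is irreducible, its generic point is at least as good as each axis for all the parts at once.

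\subsubsection*{Informal summary.}
\begin{enumerate}
\item We define the potential and reduce its study to spaces spanned by homogeneous polynomials (Lemma~\ref{lem:initial}).
\item We show that one copy of $C$ multiplies a large potential by at most $7/8$ (Lemma~\ref{lem:drop}).
\item Joining two intervals at most squares the bound on the potential. For width $w$, another $O(\log w)$ copies restore the bound. After $\log d$ rounds this covers all $d$ layers (Theorem~\ref{thm:generator}).
\item We convert the resulting point into differential operators (Section~\ref{sec:operators}).
\end{enumerate}

\subsection{Related results}

Bogdanov and Wee verified Conjecture~\ref{conj:bw} for normal identities and for the identity of algebraicity \cite{BW05}. Arvind, Joglekar, Mukhopadhyay and Raja showed that identities of matrices have exponentially many monomials \cite{AJMR19}. This does not bound the ABP size. The conjecture is used as a hardness assumption for rational identity testing in \cite{ACGMR23}.

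Identities of subspaces of the Weyl algebra have been studied in algebra, mainly with a view to their degrees and their generators. Dzhumadil'daev showed that the standard polynomial of degree $m$ vanishes on the operators $a(x)\partial^p$ exactly when $m>2p$ \cite{Dzh14}. For further results, see \cite{LR23,LRT24,DL26}. We are not aware of earlier work on the computational complexity of these identities.

Explicit matrix hitting points of polynomial dimension are now known for noncommutative formulas and ABPs \cite{OAI26,BLMSSS26,Lu26}. The construction in \cite{OAI26,BLMSSS26} truncates a tuple of \emph{integral} operators that generates a free algebra. The Weyl algebra has polynomial growth, so it contains no free algebra on two generators. Combined with Fact~\ref{fact:link}, these results give operators of degree polynomial in $S$, whereas Theorem~\ref{thm:main} gives degree $O(\log^2S)$.

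The Shpilka--Volkovich generator with seed length $O(\log w)$ hits \emph{commutative} ROABPs \cite{FSS14}. For general ROABPs, seed length $O(w)$ suffices when the polynomial has a monomial of correspondingly small degree \cite{HMM24}. The work on orbits of ROABPs \cite{ST21,BG21} treats a larger class, with seed length polynomial in $w$ and $\log d$. As far as we know, the logarithmic dependence on $w$ in Corollary~\ref{cor:sv} is new. It does not give smaller hitting sets than \cite{AGKS15}. What we need from it is the particular form of the generator.

\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and proves Fact~\ref{fact:link}. Section~\ref{sec:potential} introduces the potential and proves the main lemma. Section~\ref{sec:generator} applies it to branching programs and proves Corollary~\ref{cor:sv}. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:operators}. Section~\ref{sec:conclusion} lists open questions.

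\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\K$ for the algebraic closure of $\F$. The variables $z_1,\ldots,z_n$ do not commute, and $[z_{a_1}\cdots z_{a_d}]f$ is the coefficient of the indicated word in $f$. We use $U$ for a finite set of commuting variables. For $u\in U$, the vector $e_u\in\K^U$ is the corresponding unit vector and $\partial_u$ is the partial derivative. We use repeatedly that finitely many nonempty Zariski-open subsets of $\K^m$ have a common point.

\subsection{Algebraic Complexity Theory}

\begin{definition}[ABP]
A noncommutative \emph{algebraic branching program} is a directed acyclic graph with a source and a sink, whose edges carry affine forms in $z_1,\ldots,z_n$. It computes the sum, over the paths from source to sink, of the products of the labels in path order. Its \emph{size} is the number of vertices.
\end{definition}

This includes the layered model of Nisan \cite{Nis91}. A \emph{circuit} has variables and scalars as inputs, and addition and multiplication gates of fan-in two. Its size counts all nodes. The next two facts are standard.

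\begin{fact}\label{fact:rep}
If $f$ has an ABP of size $S$, then $\deg f<S$, and there are $b,b'\in\F^S$ and $A_1,\ldots,A_n\in\Mat_S(\F)$ such that $[z_{a_1}\cdots z_{a_d}]f=b^{t}A_{a_1}\cdots A_{a_d}b'$ for every word.
\end{fact}

\begin{proof}
A path has fewer than $S$ edges. In a topological order, the matrix of labels $E_0+\sum_aE_az_a$ is strictly upper triangular, and $f$ is the source--sink entry of $(I-E_0-\sum_aE_az_a)^{-1}$. Take $A_a=(I-E_0)^{-1}E_a$. Let $b$ be the unit vector of the source, and let $b'$ be the sink column of $(I-E_0)^{-1}$.
\end{proof}

\begin{fact}\label{fact:unfold}
A polynomial with a circuit of size $s$ has an ABP of size at most $2^s$.
\end{fact}

\begin{proof}
The circuit unfolds into a formula with at most $2^{s-1}$ leaves. Replace each leaf by an edge, each sum by a parallel composition and each product by a series composition. The resulting graph is connected, so it has at most $2^{s-1}+1$ vertices.
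\end{proof}

On the commutative side we use the following model.

\begin{definition}[Block program]\label{def:block}
Let $U=U_1\sqcup\cdots\sqcup U_d$. A \emph{block program} of width $w$ and length $d$ is an expression $F=b^{t}M_1\cdots M_db'$, where $b,b'\in\K^w$ and $M_j$ is a $w\times w$ matrix of affine forms in the variables $U_j$.
\end{definition}

Such an $F$ is multilinear. A \emph{multilinear ROABP} is a block program in which every block is a single variable.

\begin{definition}[Axial map]\label{def:axial}
A polynomial map $\G:\K^m\to\K^U$ is \emph{axial} if its image $C$ is closed under multiplication by scalars and contains $e_u$ for every $u\in U$. We write $C_k=C+\cdots+C$ for the sum of $k$ copies, with $C_0=\{0\}$.
\end{definition}

This is a variant of the $1$-independent maps of Medini and Shpilka \cite{MS21}. The set $C_k$ is the image of a polynomial map on $\K^{mk}$. Since $0\in C$, we have $C_k\subseteq C_{k+1}$.

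\subsection{The Weyl Algebra}\label{sec:weyl}

Put $\theta=x\partial$. Then $\theta x^j=jx^j$, so for every polynomial $\xi$,
\begin{equation}\label{eq:action}
x\,\xi(\theta)\cdot x^j=\xi(j)\,x^{j+1}.
\end{equation}
The relation $\partial x=x\partial+1$ gives $\B_D\B_{D'}\subseteq\B_{D+D'}$. Hence $\xi(\theta)\in\B_{2\deg\xi}$.

\begin{proof}[Proof of Fact~\ref{fact:link}]
Let $V=\Span\{1,x,\ldots,x^{m-1}\}$. Let $\ell_0,\ldots,\ell_{m-1}$ be the Lagrange polynomials for the points $0,\ldots,m-1$. For $0\le i,j<m$ define
\[
T_{ij}=x^{i-j}\ell_j(\theta)\quad\text{if } i\ge j,
\qquad
T_{ij}=\frac{i!}{j!}\,\partial^{j-i}\ell_j(\theta)\quad\text{if } i<j.
\]
This operator lies in $\B_{3m-3}$. It sends $x^j$ to $x^i$ and kills the other monomials in $V$. So every endomorphism of $V$ is the restriction of an element of $\B_{3m-3}$ that preserves $V$. Restriction respects sums and products, and the claim follows.
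\end{proof}

\section{A Potential for Orders of Vanishing}\label{sec:potential}

In this section and the next, $\K$ is an algebraically closed field of any characteristic. A \emph{space} means a $\K$-linear space of multilinear polynomials in the variables $U$.

\subsection{Definition and basic properties}

Let $p\ne0$ be multilinear and let $y\in\K^U$. The \emph{initial form} $\ini_yp$ is the nonzero homogeneous part of least degree of $p(y+U)$. It is again multilinear. Its degree is the \emph{order} $\ord_yp$, and we set $\ord_y0=\infty$. For a space $P$, put
\[
P[y,i]=\{p\in P:\ord_yp\ge i\}.
\]
These subspaces decrease with $i$ and are zero for $i>|U|$.

\begin{definition}[Potential]
The potential of $P$ at $y$ is
\begin{equation}\label{eq:potential}
\Phi_y(P)=\dim P+\sum_{i\ge1}2^{i-1}\dim P[y,i].
\end{equation}
\end{definition}

Call a basis $p_1,\ldots,p_r$ of $P$ \emph{adapted to $y$} if the forms $\ini_yp_1,\ldots,\ini_yp_r$ are linearly independent. Such a basis exists: lift a basis of each quotient $P[y,i]/P[y,i+1]$. For an adapted basis, the order of a linear combination is the least order of a basis element that occurs in it. Hence $P[y,i]$ is spanned by the $p_j$ of order at least $i$, and
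\begin{equation}\label{eq:adapted}
\Phi_y(P)=\sum_{j=1}^r2^{\ord_yp_j}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $P$ and $Q$ be spaces and let $y\in\K^U$.
\begin{enumerate}
\item If $P\subseteq Q$, then $\Phi_y(P)\le\Phi_y(Q)$. In particular, $2^{\ord_yq}\le\Phi_y(Q)$ for all nonzero $q\in Q$.
\item If $P$ and $Q$ involve disjoint sets of variables, then $\Phi_y(PQ)=\Phi_y(P)\Phi_y(Q)$, where $PQ$ is the span of all products.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is immediate from \eqref{eq:potential}. For the second, take adapted bases $(p_i)$ and $(q_j)$. The initial form of $p_iq_j$ is $\ini_yp_i\cdot\ini_yq_j$. These forms are linearly independent because the variables are disjoint. So $(p_iq_j)$ is an adapted basis of $PQ$, and \eqref{eq:adapted} applies.
\end{proof}

\begin{lemma}[Semicontinuity]\label{lem:semi}
Let the point $y(\tau)$ and the coefficients of the multilinear polynomials $p_{1,\tau},\ldots,p_{r,\tau}$ be polynomial functions of $\tau\in\K^m$. Suppose that these polynomials are linearly independent for every $\tau$, and let $P_\tau$ be their span. Then every $\tau_0$ has a Zariski-open neighbourhood on which
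\[
\Phi_{y(\tau)}(P_\tau)\le\Phi_{y(\tau_0)}(P_{\tau_0}).
\]
\end{lemma}

\begin{proof}
Consider the matrix whose $j$th row lists the coefficients of the monomials of degree less than $i$ in $p_{j,\tau}(y(\tau)+U)$. Its rank is $r-\dim P_\tau[y(\tau),i]$, and its entries are polynomials in $\tau$. On an open neighbourhood of $\tau_0$ the rank is at least its value at $\tau_0$. Intersect these neighbourhoods over $1\le i\le|U|$ and use \eqref{eq:potential}.
\end{proof}

A space $Q$ is \emph{graded} if it is spanned by homogeneous polynomials. We then write $Q=\bigoplus_hQ_h$ for its decomposition by degree, and we have
\begin{equation}\label{eq:graded}
\Phi_0(Q)=\sum_h2^h\dim Q_h.
\end{equation}
The next lemma replaces an arbitrary space at an arbitrary point by a graded space at the origin.

\begin{lemma}\label{lem:initial}
For every space $P$ and point $y$, there is a graded space $Q$ with $\dim Q=\dim P$ and $\Phi_0(Q)=\Phi_y(P)$ that has the following property. For every $c\in\K^U$ there is $\tau\in\K$ such that $\Phi_{y+\tau c}(P)\le\Phi_c(Q)$.
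\end{lemma}

\begin{proof}
Take a basis $p_1,\ldots,p_r$ adapted to $y$, and let $Q$ be the span of its initial forms. The two equalities follow from \eqref{eq:adapted} and \eqref{eq:graded}. Define
\[
p_{j,\tau}(U)=\tau^{-\ord_yp_j}\,p_j(y+\tau U).
\]
This is polynomial in $\tau$, and $p_{j,0}=\ini_yp_j$. The $p_{j,\tau}$ are linearly independent for every $\tau$, and their span $P_\tau$ equals $Q$ at $\tau=0$. For $\tau\ne0$, the substitution $U\mapsto y+\tau U$ is an invertible affine map that takes $c$ to $y+\tau c$. Hence $\Phi_c(P_\tau)=\Phi_{y+\tau c}(P)$. By Lemma~\ref{lem:semi}, this is at most $\Phi_c(Q)$ for all but finitely many $\tau$.
\end{proof}

\subsection{Splitting and shifting along one variable}

Fix a graded space $Q$ and a variable $u$. Define
\[
Q'=\{q\in Q:\partial_uq=0\},\qquad Q''=\partial_uQ.
\]
Both spaces are graded. By multilinearity, neither involves $u$. In each degree we have $\dim Q_h=\dim Q'_h+\dim Q''_{h-1}$. Therefore
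\begin{equation}\label{eq:split0}
\dim Q=\dim Q'+\dim Q'',\qquad\Phi_0(Q)=\Phi_0(Q')+2\Phi_0(Q'').
\end{equation}
At other points, the second equality becomes an inequality.

\begin{lemma}[Splitting]\label{lem:split}
For every $c\in\K^U$ we have $\Phi_c(Q)\le\Phi_c(Q')+2\Phi_c(Q'')$.
\end{lemma}

\begin{proof}
For $i\ge1$, the operator $\partial_u$ maps $Q[c,i]$ into $Q''[c,i-1]$ with kernel $Q'[c,i]$. So $\dim Q[c,i]\le\dim Q'[c,i]+\dim Q''[c,i-1]$. Substituting in \eqref{eq:potential} gives
\[
\Phi_c(Q)\le\Phi_c(Q')+\dim Q''+\sum_{i\ge0}2^i\dim Q''[c,i]=\Phi_c(Q')+2\Phi_c(Q'').\qedhere
\]
\end{proof}

When $Q'$ carries little of the potential, a shift along the $u$-axis almost halves it.

\begin{lemma}[Shifting]\label{lem:shift}
We have $\Phi_{e_u}(Q)\le\frac12\Phi_0(Q)+\frac32\Phi_0(Q')$.
\end{lemma}

\begin{proof}
Let $i\ge1$ and $q\in Q[e_u,i]$. Write $q=\sum_hq_h$ with $q_h\in Q_h$, and write $q_h=u\,a_h+b_h$ with $a_h,b_h$ free of $u$. Here $a_h=\partial_uq_h$ is homogeneous of degree $h-1$, with $a_0=0$, and $b_h$ is homogeneous of degree $h$. The part of degree $h$ in $q(e_u+U)$ is
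\[
u\,a_h+(a_{h+1}+b_h).
\]
It vanishes for $h<i$. So $a_h=0$ and $a_{h+1}+b_h=0$ for all $h<i$. It follows that $q_h=0$ for $h\le i-2$, and that
\[
q_{i-1}=b_{i-1}=-\partial_uq_i\in Q'_{i-1}.
\]
Thus $q$ is determined by its components $q_h$ with $h\ge i$. Moreover, $q_i$ lies in the preimage of $Q'_{i-1}$ under the restriction of $\partial_u$ to $Q_i$, and the kernel of this restriction is $Q'_i$. We conclude that
\[
\dim Q[e_u,i]\le\sum_{h>i}\dim Q_h+\dim Q'_i+\dim Q'_{i-1}.
\]
We insert this in \eqref{eq:potential} and evaluate the three resulting sums:
\begin{align*}
\dim Q+\sum_{i\ge1}2^{i-1}\sum_{h>i}\dim Q_h&=\tfrac12\bigl(\Phi_0(Q)+\dim Q_0\bigr),\\
\sum_{i\ge1}2^{i-1}\dim Q'_i&=\tfrac12\bigl(\Phi_0(Q')-\dim Q'_0\bigr),\\
\sum_{i\ge1}2^{i-1}\dim Q'_{i-1}&=\Phi_0(Q').
\end{align*}
Constants are killed by $\partial_u$, so $Q'_0=Q_0$. Adding the three lines proves the lemma.
\end{proof}

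\subsection{Reducing the potential by a generic shift}

Fix an axial map with image $C$. For a space $P$ and $k\ge0$, define
\[
\Phi^{(k)}(P)=\min_{y\in C_k}\Phi_y(P).
\]
The minimum exists because potentials are nonnegative integers. It does not increase with $k$, and $\Phi^{(0)}=\Phi_0$.

\begin{lemma}\label{lem:common}
For any $k$ and any finitely many spaces $P_1,\ldots,P_l$, there is a single point $y\in C_k$ with $\Phi_y(P_i)=\Phi^{(k)}(P_i)$ for all $i$.
\end{lemma}

\begin{proof}
The set $C_k$ is the image of a polynomial map on $\K^{mk}$. By Lemma~\ref{lem:semi}, for each $i$ the minimum is attained on a nonempty Zariski-open set of parameters. These sets have a common point.
\end{proof}

We can now prove the main lemma.

\begin{lemma}\label{lem:drop}
Let $Q$ be a graded space of dimension $r$, and put $\phi=\Phi_0(Q)$. Then
\[
\Phi^{(1)}(Q)\le\frac34\,\phi+\frac r4\,\phi^{4/5}.
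\]
\end{lemma}

\begin{proof}
We use induction on the number of variables that occur in $Q$. If there are none, then $Q$ is $0$ or $\K$. In this case $\Phi^{(1)}(Q)=\phi=r\in\{0,1\}$, and the bound holds.

Otherwise, pick a variable $u$ that occurs in $Q$, and form $Q'$ and $Q''$ as above. Let $r',r''$ be their dimensions and $\phi',\phi''$ their potentials at the origin. By \eqref{eq:split0}, $r=r'+r''$ and $\phi=\phi'+2\phi''$.

\medskip\noindent\textbf{Case 1: $\phi'\le\phi/6$.}
Since $e_u\in C$, Lemma~\ref{lem:shift} gives
\[
\Phi^{(1)}(Q)\le\Phi_{e_u}(Q)\le\frac\phi2+\frac32\cdot\frac\phi6=\frac34\,\phi.
\]

\medskip\noindent\textbf{Case 2: $\phi'>\phi/6$.}
Now $\phi''<\frac5{12}\phi$. Since $(12/5)^4>2^5$, we get
\[
2(\phi'')^{4/5}\le\phi^{4/5}.
\]
By Lemma~\ref{lem:common}, one point $c\in C$ attains both $\Phi^{(1)}(Q')$ and $\Phi^{(1)}(Q'')$. Apply Lemma~\ref{lem:split} at $c$. Both $Q'$ and $Q''$ involve fewer variables than $Q$, so the induction hypothesis yields
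\begin{align*}
\Phi^{(1)}(Q)&\le\Phi^{(1)}(Q')+2\Phi^{(1)}(Q'')\\
&\le\frac34(\phi'+2\phi'')+\frac{r'}4(\phi')^{4/5}+\frac{r''}4\cdot2(\phi'')^{4/5}\\
&\le\frac34\,\phi+\frac{r'+r''}4\,\phi^{4/5}.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:step}
For every space $P$ of dimension at most $r$ and every $k\ge0$,
\[
\Phi^{(k+1)}(P)\le\max\Bigl\{\tfrac78\,\Phi^{(k)}(P),\ (2r)^5\Bigr\}.
\]
\end{corollary}

\begin{proof}
Put $\phi=\Phi^{(k)}(P)$. If $\phi\le(2r)^5$, the claim follows from $\Phi^{(k+1)}(P)\le\phi$. So assume that $\phi>(2r)^5$, which gives $r\phi^{4/5}\le\phi/2$.

Choose $y\in C_k$ with $\Phi_y(P)=\phi$, and let $Q$ be the graded space given by Lemma~\ref{lem:initial}. By Lemma~\ref{lem:drop}, some $c\in C$ satisfies $\Phi_c(Q)\le\frac34\phi+\frac18\phi$. By Lemma~\ref{lem:initial}, we have $\Phi_{y+\tau c}(P)\le\frac78\phi$ for some $\tau$. Finally $y+\tau c\in C_{k+1}$, because $C$ is closed under scaling.
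\end{proof}

\section{Hitting Block Programs with Sums of Axial Maps}\label{sec:generator}

We now combine Corollary~\ref{cor:step} with the interval-doubling scheme of \cite{ASS13,FSS14}.

\begin{theorem}\label{thm:generator}
Let $C$ be the image of an axial map. Let $F\ne0$ be computed by a block program of width $w$ and length $d\ge1$, and put $L=\lceil\log(2w^2)\rceil$. If $k\ge L\,(26\lceil\log d\rceil+5)$, then $F$ is nonzero at some point of $C_k$.
\end{theorem}

\begin{proof}
Write $F=b^{t}M_1\cdots M_db'$. For a nonempty interval $I\subseteq\{1,\ldots,d\}$, let $P_I$ be the span of the entries of the ordered product $\prod_{j\in I}M_j$. It is a space of multilinear polynomials in the variables $\bigcup_{j\in I}U_j$, and its dimension is at most $w^2$. Put $R=2^{5L}$, so that $R\ge(2w^2)^5$. We show by induction on $h$ that
\begin{equation}\label{eq:induction}
\Phi^{(26Lh)}(P_I)\le R\qquad\text{whenever }|I|\le2^h.
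\end{equation}

\medskip\noindent\textbf{Base Case: $h=0$.}
The space $P_I$ consists of affine forms. Its nonzero elements have order at most one at the origin, so $\Phi_0(P_I)\le2w^2\le R$.

\medskip\noindent\textbf{Induction Step.}
Let $|I|\le2^{h+1}$. If $|I|\le2^h$, the bound follows because $\Phi^{(k)}$ does not increase with $k$. Otherwise, split $I$ into consecutive nonempty intervals $J$ and $J'$ of length at most $2^h$. By Lemma~\ref{lem:common} and the induction hypothesis, there is $y\in C_{26Lh}$ with $\Phi_y(P_J)\le R$ and $\Phi_y(P_{J'})\le R$. The two spaces involve disjoint sets of variables, and $P_I\subseteq P_JP_{J'}$. By Lemma~\ref{lem:basic},
\[
\Phi^{(26Lh)}(P_I)\le R^2.
\]
Now apply Corollary~\ref{cor:step} with $r=w^2$, a total of $26L$ times. Since $(8/7)^{26}>2^5$, we obtain
\[
\Phi^{(26L(h+1))}(P_I)\le\max\bigl\{(7/8)^{26L}R^2,\ R\bigr\}=R.
\]
This proves \eqref{eq:induction}.

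\medskip
Take $h=\lceil\log d\rceil$ and $I=\{1,\ldots,d\}$. Since $F\in P_I$, Lemma~\ref{lem:basic} gives a point $y\in C_{26Lh}$ with $\ord_yF\le\log R=5L$. So $F(y+U)$ has a monomial whose set $W$ of variables has size at most $5L$. It remains a nonzero polynomial when the variables outside $W$ are set to zero. Hence there are scalars $\gamma_u$ with
\[
F\Bigl(y+\sum_{u\in W}\gamma_ue_u\Bigr)\ne0.
\]
Each $\gamma_ue_u$ lies in $C$. So this point lies in $C_{26Lh+5L}\subseteq C_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sv}]
Let $\alpha_1,\ldots,\alpha_d$ be distinct field elements, with Lagrange polynomials $\ell_1,\ldots,\ell_d$. The Shpilka--Volkovich generator with $2k$ seed variables is the sum of $k$ copies, on disjoint variables, of the map
\[
(\rho,\sigma)\longmapsto\bigl(\rho\,\ell_1(\sigma),\ldots,\rho\,\ell_d(\sigma)\bigr).
\]
This map is linear in $\rho$ and sends $(1,\alpha_j)$ to the $j$th unit vector, so it is axial. The property does not depend on the order of the variables. By Theorem~\ref{thm:generator}, the composition of a nonzero multilinear ROABP with the generator is a nonzero polynomial once $k\ge\lceil\log(2w^2)\rceil(26\lceil\log d\rceil+5)$.
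\end{proof}

\section{Identities of Differential Operators}\label{sec:operators}

From here on, $\F$ again has characteristic zero.

\subsection{Construction of the operators}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $d\le N$ such that the part of degree $d$ in $f$ is nonzero. Given polynomials $\xi_1,\ldots,\xi_n$, put $T_a=x\,\xi_a(\theta)$. By \eqref{eq:action}, a word of length $l$ in the $T_a$ sends $1$ to a multiple of $x^l$. So the coefficient of $x^d$ in $f(T_1,\ldots,T_n)\cdot1$ is
\begin{equation}\label{eq:H}
H(\xi)=\sum_{a_1,\ldots,a_d}\bigl([z_{a_1}\cdots z_{a_d}]f\bigr)\prod_{j=1}^d\xi_{a_j}(\alpha_j),
\qquad\text{where }\alpha_j=d-j.
\end{equation}
We restrict the $\xi_a$ to degree less than $k$ and regard $H$ as a polynomial in their $nk$ coefficients. Its degree is at most $N$.

It is enough to show that $H$ is not the zero polynomial. Indeed, the Schwartz--Zippel lemma \cite{Sch80,Zip79} then shows that $H(\xi)\ne0$ with probability at least $1/2$ for coefficients drawn from $\{1,\ldots,2N\}$. For such a choice $f(T_1,\ldots,T_n)\ne0$, and each $T_a$ lies in $\B_{2k-1}$. If $d=0$, then $H$ is a nonzero constant. So assume $d\ge1$. We will find polynomials over $\K$ at which $H$ is nonzero.

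\paragraph{Step 1. A block program.}
Introduce commuting variables $u_{j,a}$ for $1\le j\le d$ and $1\le a\le n$. With the notation of Fact~\ref{fact:rep}, define
\[
F=\sum_{a_1,\ldots,a_d}\bigl([z_{a_1}\cdots z_{a_d}]f\bigr)\prod_{j=1}^du_{j,a_j}
=b^{t}\prod_{j=1}^d\Bigl(\sum_{a=1}^nA_au_{j,a}\Bigr)b'.
\]
This is a nonzero block program of width $S$ and length $d$, with blocks $U_j=\{u_{j,1},\ldots,u_{j,n}\}$. It is homogeneous of degree one in each block. By \eqref{eq:H}, $H(\xi)$ is the value of $F$ at $u_{j,a}=\xi_a(\alpha_j)$.

\paragraph{Step 2. An axial map.}
For $\rho\in\K^n$ and $\sigma\in\K$, define
\[
\G(\rho,\sigma)_{j,a}=\rho_a\prod_{i\ne j}(\sigma-\alpha_i).
\]
The map is linear in $\rho$. The $\alpha_j$ are distinct because the characteristic is zero. Setting $\sigma=\alpha_j$ therefore gives every vector supported on the $j$th block. Thus $\G$ is axial. By Theorem~\ref{thm:generator},
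\[
F\Bigl(\sum_{l=1}^k\G(\rho^{(l)},\sigma_l)\Bigr)
\]
is a nonzero polynomial in the parameters. Choose values of the parameters at which it is nonzero and no $\sigma_l$ equals any $\alpha_j$. Let $y=\sum_l\G(\rho^{(l)},\sigma_l)$. Then $F(y)\ne0$, and
\[
y_{j,a}=\sum_{l=1}^k\frac{\gamma_{l,a}}{\sigma_l-\alpha_j},
\qquad\text{where }\gamma_{l,a}=\rho^{(l)}_a\prod_{i=1}^d(\sigma_l-\alpha_i).
\]

\paragraph{Step 3. Clearing denominators.}
Define
\[
\eta(\lambda)=\prod_{l=1}^k(\sigma_l-\lambda),
\qquad
\xi_a(\lambda)=\sum_{l=1}^k\gamma_{l,a}\prod_{l'\ne l}(\sigma_{l'}-\lambda).
\]
Each $\xi_a$ has degree less than $k$, and $\xi_a(\alpha_j)=\eta(\alpha_j)\,y_{j,a}$. Since $F$ is homogeneous of degree one in each block,
\[
H(\xi)=F(y)\prod_{j=1}^d\eta(\alpha_j)\ne0.\qedhere
\]
\end{proof}

\subsection{Bounds on the size of identities}

For the upper bound we use the standard polynomial
\[
\St_m=\sum_{\pi\in S_m}\sgn(\pi)\,z_{\pi(1)}\cdots z_{\pi(m)}.
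\]
The following is well known.

\begin{proposition}\label{prop:standard}
The polynomial $\St_m$ has an ABP of size $2^m$. It vanishes on every subspace of dimension less than $m$ of an associative algebra.
\end{proposition}

\begin{proof}
Take the subsets of $\{1,\ldots,m\}$ as vertices. For $a\notin I$, join $I$ to $I\cup\{a\}$ by an edge labelled $(-1)^{|\{i\in I\,:\,i>a\}|}z_a$. The second claim holds because $\St_m$ is multilinear and alternating.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Let $f$ be a nonzero identity of $\B_D$ that has degree $N$ and an ABP of size $S$. Then $N\ge1$, and Theorem~\ref{thm:main} gives $D<2k-1$. Hence
\[
\log S=\Omega\bigl(D/\log(2N)\bigr).
\]
For $N=D^{O(1)}$ this is the second bound. In general $N<S$ by Fact~\ref{fact:rep}, which gives the first. Finally, $\dim\B_D=\binom{D+2}2$, so Proposition~\ref{prop:standard} provides an identity with an ABP of size $2^{\binom{D+2}2+1}$.
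\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:circuit}]
By Facts~\ref{fact:rep} and~\ref{fact:unfold}, Theorem~\ref{thm:main} applies with $S=N=2^s$. This gives $k=(2s+1)(26s+5)$.
\end{proof}

\begin{remark}\label{rem:tight}
The operators $x\,\xi(\theta)$ with $\deg\xi<k$ form a space of dimension $k$. By Proposition~\ref{prop:standard}, they satisfy an identity of degree $k+1$ that has an ABP of size $2^{k+1}$. So for operators of this shape, the value of $k$ in Theorem~\ref{thm:main} is optimal up to a factor $O(\log N)$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that the least ABP size of an identity of $\B_D$ lies between $2^{\Omega(\sqrt D)}$ and $2^{O(D^2)}$. Conjecture~\ref{conj:bw} itself remains open. Our operators record the position in a word as a power of $x$, and they need $N+1$ dimensions to do so. We do not know how to imitate this with matrices of polylogarithmic dimension.

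A more modest question is whether $O(\log(wd))$ copies suffice in Theorem~\ref{thm:generator}. That would give the bound $2^{\Omega(D)}$ predicted by the conjecture, and it would match Remark~\ref{rem:tight}. Any bound beyond $2^{\Omega(D)}$ would need operators other than the $x\,\xi(\theta)$.

Finally, the Weyl algebra has a skew field of fractions. Is every nonzero noncommutative rational formula of size $s$ defined and nonzero at some tuple from $\B_D$, with $D$ polylogarithmic in $s$?

\end{document}
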